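\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dz}{\partial_z}
\newcommand{\sx}{\partial_x^\sigma}
\newcommand{\sz}{\partial_z^\sigma}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Abs}[1]{\Vert#1\Vert}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Water waves with strong vorticity]{A sharp criterion for the shallow-water stability of the water waves equations with strong vorticity}
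\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known Sobolev bounds for rotational water waves that are uniform in the shallowness parameter $\mu$ require a vertical shear of size $O(\sqrt\mu)$. For one-dimensional surfaces we allow a shear of order one, provided that the vorticity does not vanish and that its modulus increases with depth. The solutions then exist for a time $O(1/\eps)$, where $\eps$ is the amplitude parameter, uniformly in $\mu$. As an application we justify the Benney equations with an error $O(\mu)$. The condition is sharp: uniform bounds hold near a shear flow $U(z)$ if and only if $U'U''<0$. For arbitrary vorticities, $\sqrt\mu$ is the exact threshold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

Consider a layer of ideal fluid under gravity, lying between a flat bottom and a free surface. In dimensionless variables it occupies the region $\Omega_t=\{x\in\X,\ -1<z<\eps\zeta(t,x)\}$, where $\X$ is $\R$ or $\T=\R/2\pi\mathbb Z$. The velocity $(u,w)$ and the deviation $p$ of the pressure from its rest value solve
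\begin{equation}\label{Euler}
\left\lbrace
\begin{array}{l}
\dt u+\eps(u\dx+w\dz)u+\dx p=0,\\
\mu\big(\dt w+\eps(u\dx+w\dz)w\big)+\dz p=0,\\
\dx u+\dz w=0
\end{array}\right.
\qquad\mbox{in }\Omega_t,
\end{equation}
with the boundary conditions
\begin{equation}\label{BC}
\dt\zeta+\eps u\dx\zeta=w,\quad p=\zeta\quad\mbox{at }z=\eps\zeta,\qquad\quad w=0\quad\mbox{at }z=-1.
\end{equation}
Here $\eps\in(0,1]$ is the ratio of amplitude to depth, and $\mu\in(0,1]$ is the square of the ratio of depth to wavelength. The vorticity
$$
\omega=\dz u-\mu\dx w
$$
is transported by the flow.

For fixed $\mu$ the Cauchy problem is well understood; see \cite{WZZZ,IPTT} and their references. To justify a shallow water model one needs bounds that survive the singular limit $\mu\to0$. These were obtained for irrotational flows in \cite{AL,Iguchi}; see \cite{FM} for large times with bathymetry. Castro and Lannes \cite{CL} proved them in the rotational case, on a time interval $[0,T/\eps]$, under the assumption that $\omega/\sqrt\mu$ is bounded in $H^{N-1}$ with $N\geq5$. (Their vorticity $\omega_\mu$ is our $\omega/\sqrt\mu$, and their vertical velocity is our $\mu w$.) Melinand \cite{Melinand} added topography and the Coriolis force, and Fradin \cite{Fradin} added density variations. All these rotational results keep the assumption $\omega=O(\sqrt\mu)$, which makes the limit flow independent of $z$. The problem of going beyond it is raised in the introduction of \cite{Fradin}.

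If $\omega=O(1)$, the formal limit is the Benney system \cite{Benney}, obtained by setting $\mu=0$ in \eqref{Euler}. Its hyperbolicity and its Cauchy problem were studied by Teshukov \cite{Teshukov}; see also \cite{CEGP,DEGGS}. We know of no derivation of it from \eqref{Euler} in Sobolev spaces. Between two rigid walls, the analogous limit was justified under Rayleigh's condition $\dz\omega\neq0$ by Grenier \cite{Grenier1}, Brenier \cite{Brenier} and Masmoudi and Wong \cite{MW}. A free surface, however, destabilizes some flows that satisfy this condition \cite{RR,LZ}. We therefore have two goals:
\begin{enumerate}
\item Obtain uniform bounds without any smallness assumption on the shear, and deduce a justification of the Benney equations.
\item Determine exactly which shear flows allow such bounds.
\end{enumerate}

The first goal is reached in Theorems \ref{main} and \ref{Benney}. We prove uniform $H^N$ bounds on $[0,T/\eps]$, for all $N\geq5$, if the initial vorticity does not vanish and satisfies
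\begin{equation}\label{R}
\dz\log\abs\omega\leq-c_0,\qquad\abs{\nabla\log\abs\omega}\leq1/c_0
\end{equation}
for some $c_0>0$. This condition is insensitive to the size of $\omega$, and it allows decay at infinity, as in $\omega=e^{-z}/\cosh x$. The same proof covers the regime of \cite{CL} for one-dimensional surfaces, and there it only needs $\omega=O(\sqrt\mu)$ in $L^\infty$.

The proof combines Alinhac's good unknown, used as in \cite{MR,CL,Fradin}, with an energy of Arnold's type \cite{Arnold}, used as in \cite{Grenier1,Brenier,MW}. The new point is the weight in this energy. We measure the velocity relative to its value at the surface, at each point and time. The weight then vanishes at the surface, which removes the boundary terms, and the degenerate norm that it controls is still strong enough to close the estimates.

The second goal is reached in Theorem \ref{iff}: uniform bounds hold in a neighborhood of a shear flow $U$ if and only if $U'U''<0$ on $[-1,0]$, which is \eqref{R}. In addition, Theorem \ref{threshold} shows that without a structural condition the size $\sqrt\mu$ of \cite{CL} cannot be replaced by any larger order of magnitude. The spectral side of this dichotomy is known for monotone profiles, see Liu and Zeng \cite{LZ} and the earlier works \cite{Yih,HL}. Neutral modes attached to an extremum of the profile were studied by Renardy and Renardy \cite{RR}. We prove all the spectral facts that we use. The idea of turning an unstable mode into the failure of a singular limit by rescaling is that of \cite{Grenier2,HN}.

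\medbreak

Section \ref{sect2} transfers the equations to a flat strip and gives estimates at fixed time. The uniform bounds are proved in Section \ref{sect3} and applied to the Benney equations in Section \ref{sect4}. Section \ref{sect5} contains the negative results.

\subsection{Notations}

\noindent
- We write $\delta=\sqrt\mu$, $\nabla=(\dx,\dz)$ and $\nabla^\mu=(\delta\dx,\dz)$. The integer $N\geq5$ is fixed.\\
- The flat strip is $\cS=\X\times(-1,0)$. Norms on $\X$ have single bars and norms on $\cS$ have double bars. ``Smooth'' means $H^\infty$.\\
- Initial data are \emph{admissible} if they are smooth, divergence free, and satisfy $w=0$ at the bottom. All bounds will depend on finitely many of their derivatives.\\
- We write $B(f,g)=\dx^N(fg)-f\dx^Ng-g\dx^Nf$.\\
- We use freely that $H^2(\cS)\subset L^\infty$, that $H^{s}\cdot H^{s'}\subset L^2$ if $s,s'\geq0$ and $s+s'\geq2$, and that $H^{N-1}\cdot H^s\subset H^s$ if $0\leq s\leq N-1$.

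\section{The equations on the flat strip}\label{sect2}

\subsection{The straightened equations}

We map $\cS$ onto $\Omega_t$ by $(x,z)\mapsto(x,z+\sigma)$, with $\sigma=\eps(1+z)\zeta$, and keep the same letters for the unknowns. Condition \eqref{R} is understood in these variables. With $h=1+\eps\zeta$, the Eulerian derivatives become the commuting operators
$$
\partial_i^\sigma=\partial_i-\frac{\partial_i\sigma}{h}\dz\quad(i=t,x),\qquad\sz=\frac1h\dz.
$$
The material derivative is
$$
D=\dt^\sigma+\eps u\sx+\eps w\sz=\dt+\eps u\dx+\eps b\dz,\qquad hb=w-(1+z)(\dt\zeta+\eps u\dx\zeta),
$$
and $b$ vanishes at $z=0$ and $z=-1$ by \eqref{BC}. The equations read
\begin{equation}\label{ES}
Du+\sx p=0,\qquad\mu Dw+\sz p=0,\qquad\sx u+\sz w=0,
\end{equation}
and $\omega=\sz u-\mu\sx w$ solves $D\omega=0$. Incompressibility gives
\begin{equation}\label{w}
w=u\dx\sigma-\dx\!\int_{-1}^zhu,\qquad\dt\zeta=-\dx\!\int_{-1}^0hu,\qquad h\dz b=-\dt\zeta-\dx(hu).
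\end{equation}
Writing $\av f=\int_\cS fh$, we have
$$
\frac{d}{dt}\av f=\av{Df},\qquad\av{\sz f}=\int_\X(f_{\vert z=0}-f_{\vert z=-1}),\qquad\av{\sx f}=-\eps\int_\X f_{\vert z=0}\,\dx\zeta.
$$
In particular $\av{u^2+\mu w^2}+\abs\zeta_2^2$ is conserved. Solutions are measured by
$$
\cN=\abs\zeta_{H^N}+\Abs{(u,\delta w)}_{H^N},\qquad\cK=\big\Vert\abs z^{1/2}\nabla^N\omega\big\Vert_2,
$$
and the Rayleigh--Taylor coefficient is $a=1-\eps(\sz p)_{\vert z=0}$.

In this section the solution is smooth and $h\geq h_{\min}>0$. The letter $C$ denotes constants that depend only on $N$, $h_{\min}$ and an upper bound for $\cN$, and never on $\eps$ or $\mu$.

\subsection{The good unknown}

Let $f_{(N)}=\dx^Nf-(\dx^N\sigma)\sz f$. Leibniz's rule gives
\begin{equation}\label{calc}
(fg)_{(N)}=fg_{(N)}+gf_{(N)}+B(f,g),\qquad(\partial_i^\sigma f)_{(N)}=\partial_i^\sigma f_{(N)}+\cC_i(f),
\end{equation}
where
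$$
\cC_z(f)=-\frac1hB(h,\sz f),\qquad\cC_i(f)=-B(\partial_i\sigma,\sz f)-(\partial_i\sigma)\cC_z(f)\quad(i=t,x).
$$
Consequently
\begin{align}
\label{calcD}(Df)_{(N)}&=Df_{(N)}+\eps u_{(N)}\sx f+\eps w_{(N)}\sz f+\cR(f),\\
\nonumber\cR(f)&=\cC_t(f)+\eps\big(u\cC_x(f)+w\cC_z(f)+B(u,\sx f)+B(w,\sz f)\big).
\end{align}
The product rules recalled above yield
\begin{equation}\label{B}
\begin{aligned}
\Abs{B(f,g)}_2&\lesssim\Abs f_{H^{N-1}}\Abs g_{H^{N-1}},\\
\Abs{\abs z^{1/2}B(f,g)}_2&\lesssim\Abs f_{H^{N-1}}\big(\Abs g_{H^{N-2}}+\Abs{\abs z^{1/2}\dx^{N-1}g}_2\big).
\end{aligned}
\end{equation}

\subsection{The velocity field}

\begin{lemma}\label{vel}
{\bf i.} The functions $\dt\zeta$, $w$, $b$, $\dz b$, $\omega$, $\sx u$, $\sz u$, $\sz w$ and $\delta\sx w$ are bounded by $C$ in $H^{N-1}$.\\
{\bf ii.} With $v=(u,\delta w)$, one has
$$
\Abs v_{H^N}\leq C(\abs\zeta_{H^N},1/h_{\min})\big(\Abs v_2+\Abs{v_{(N)}}_2+\Abs\omega_{H^{N-1}}\big).
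$$
\end{lemma}
\begin{proof}
The first point follows from \eqref{w} and $\sz w=-\sx u$. For the second, write the curl and divergence equations as
$$
\begin{pmatrix}1&\delta\dx\sigma\\-\delta\dx\sigma&1\end{pmatrix}\dz v=h\begin{pmatrix}\omega+\delta\dx(\delta w)\\-\delta\dx u\end{pmatrix}.
$$
The determinant is at least one. Differentiating $N-1$ times, we can trade a vertical derivative of $v$ for a horizontal one, up to errors bounded by $\Abs v_{H^{N-1}}+\Abs\omega_{H^{N-1}}$. Also $\Abs{\dx^Nv-v_{(N)}}_2\lesssim\Abs v_{H^{N-1}}$. By induction on the number of vertical derivatives we obtain the estimate with $\Abs v_{H^{N-1}}$ in place of $\Abs v_2$, and we conclude by interpolation.
\end{proof}

\subsection{The pressure}

One has $h\big(\mu(\sx)^2+(\sz)^2\big)=\nabla^\mu\cdot P\nabla^\mu$, where
$$
P=\begin{pmatrix}h&-\delta\dx\sigma\\-\delta\dx\sigma&(1+\mu(\dx\sigma)^2)/h\end{pmatrix}
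$$
is uniformly positive. Suppose that $\nabla^\mu\cdot P\nabla^\mu\pi=\nabla^\mu\cdot g+g_0$, that $\pi=0$ at the surface, and that at the bottom either $\pi=0$ or $(P\nabla^\mu\pi-g)\cdot{\bf e}_z=0$. Then
\begin{equation}\label{ell}
\Abs{\nabla^\mu\pi}_{H^s}\leq C\big(\Abs g_{H^s}+\Abs{g_0}_{H^s}\big)\qquad(s=0,\dots,N-1).
\end{equation}
Indeed, apply $\dx^j$, test against $\dx^j\pi$ and use $\Abs{\dx^j\pi}_2\leq\Abs{\dz\dx^j\pi}_2$. Since $\Abs{[\dx^j,P]\nabla^\mu\pi}_2\leq C\sum_{i<j}\Abs{\dx^i\nabla^\mu\pi}_2$ for $j\leq N-1$, the horizontal derivatives are controlled by induction. The vertical ones follow by solving the equation for $\dz^2\pi$.

\begin{lemma}\label{press}
One has $\Abs p_{H^N}\leq C$, $\Abs{\dz p}_{H^{N-1}}\leq\delta C$ and $\Abs{\dz p}_{H^{N-2}}\leq\mu C$. Moreover
$$
\abs{a-1}_{W^{1,\infty}}+\abs{\dt a}_\infty\leq\eps\delta C.
$$
\end{lemma}
\begin{proof}
The function $\pi=p-\zeta$ vanishes at the surface, satisfies $\dz\pi=0$ at the bottom, and solves
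$$
\nabla^\mu\cdot P\nabla^\mu\pi=-\mu h\dx^2\zeta-2\eps\mu h\big((\sx u)^2+\sz u\,\sx w\big).
$$
(This problem also defines $p$ and $a$ at $t=0$.) By Lemma \ref{vel}, the right-hand side is $\nabla^\mu\cdot g+g_0$ with $g=(-\delta h\dx\zeta,0)$ and $g_0$ both $O(\delta)$ in $H^{N-1}$. So \eqref{ell} gives the first two bounds and the bound on $a-1$.

It then follows from \eqref{ES} that $\dt(u,\delta w)$ is bounded in $H^{N-1}$. Differentiating the elliptic problem in time and using \eqref{ell} with $s=N-2$, we get $\Abs{\nabla^\mu\dt\pi}_{H^{N-2}}\leq\delta C$, which controls $\dt a$. Finally, \eqref{w} shows that $\dt w$ is bounded in $H^{N-2}$, hence so is $\mu^{-1}\sz p=-Dw$.
\end{proof}

\section{Uniform well-posedness}\label{sect3}

We consider smooth solutions with $h\geq h_{\min}$ and $a\geq a_0>0$, in one of the following two situations.
\begin{itemize}
\item[(A)] \emph{Weak vorticity}: $\Abs\omega_\infty\leq M\sqrt\mu$.
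\item[(B)] \emph{Strong vorticity}: $\omega$ does not vanish and satisfies \eqref{R}.
\end{itemize}
The constants $C$ may now also depend on $a_0$, on $M$ in case (A), and on $c_0$ and an upper bound for $\cK$ in case (B).

\subsection{A priori estimates for the vorticity}

\begin{proposition}\label{vort}
The norm $\Abs\omega_\infty$ is conserved, and $\frac d{dt}\av{\abs{\partial^\gamma\omega}^2}\leq\eps C$ for $\abs\gamma\leq N-1$. In case {\rm(B)}, one also has $\abs{D\nabla\log\abs\omega}\leq\eps C$ and
$$
\frac d{dt}\av{\abs z\abs{\partial^\gamma\omega}^2}\leq\eps C\qquad\mbox{if }\abs\gamma=N\mbox{ and }\partial^\gamma\neq\dx^N.
$$
\end{proposition}
\begin{proof}
Since $D\omega=0$ and $\nabla u$, $\nabla b$ are bounded, the statements on $\Abs\omega_\infty$ and $\log\abs\omega$ are clear. Next, $\eps^{-1}D\partial^\gamma\omega$ is a sum of products $\partial^\beta f\,\partial^{\gamma-\beta}\nabla\omega$ with $f\in\{u,b\}$ and $0\neq\beta\leq\gamma$. If $\abs\gamma\leq N-1$, the two factors are bounded in $H^{N-1-\abs\beta}$ and $H^{\abs\beta-1}$, so the product is bounded in $L^2$.

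Let $\abs\gamma=N$. If $\abs\beta=1$, the first factor is bounded and the second is controlled in the weighted norm by $\cK$. If $2\leq\abs\beta\leq N-1$, the factors lie in $H^{N-1-\abs\beta}$ and $H^{\abs\beta-2}$. If $\beta=\gamma$, the first factor is a derivative of order $N-1$ of $\dz u$ or $\dz b$, and $\nabla\omega$ is bounded. It remains to note that $\abs{D\abs z}=\eps\abs b\leq\eps C\abs z$.
\end{proof}

The derivative $\dx^N\omega$ cannot be treated in this way, because $\dx^Nb$ is not controlled. We shall couple it with the velocity by means of the functions
\begin{equation}\label{GW}
G=-\int_z^0h\omega,\qquad W=\frac G{\sz\omega}.
\end{equation}
Note that $\sz G=\omega$ and that $G=0$ at the surface. When $\mu=0$, $G$ is just $u-u_{\vert z=0}$.

\begin{lemma}\label{weight}
In case {\rm(B)}, one has $W\approx\abs z$, with constants depending only on $c_0$ and on upper and lower bounds for $h$. Moreover $\abs G\leq C\abs z$, $\abs{\nabla G}\leq C$ and $\abs{DW}\leq\eps CW$.
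\end{lemma}
\begin{proof}
By \eqref{R}, the values of $\omega$ on a vertical segment are comparable, and $-\sz\omega/\omega\approx1$. Hence $-G/\omega\approx\abs z$, $W\approx\abs z$ and $\abs{\nabla G}\leq C\abs\omega$. Commuting $\sz$ with $D$ gives
$$
\sz DG=\eps(\sz u\,\sx G+\omega\,\sz w),\qquad D\sz\omega=-\eps(\sz u\,\sx\omega+\sz w\,\sz\omega),
$$
and both expressions are bounded by $\eps C\abs\omega$. Since $D$ is tangent to the surface, $DG$ vanishes there. So $\abs{DG}\leq\eps C\abs G$ and $\abs{D\sz\omega}\leq\eps C\abs{\sz\omega}$.
\end{proof}

\subsection{The linearized equations}

Consider the system
\begin{equation}\label{lin}
\left\lbrace
\begin{array}{ll}
Dv_1+\eps\omega v_2+\sx q=f_1,&\quad D\theta+\eps v_2\sz\omega=f_4,\\
\mu Dv_2+\sz q=\delta f_2,&\quad\theta-\sz v_1+\mu\sx v_2=f_5,\\
\sx v_1+\sz v_2=f_3
\end{array}\right.
\end{equation}
in $\cS$, with $v_2=0$ at the bottom and
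\begin{equation}\label{linbc}
q=a\eta,\qquad\dt\eta+\eps u\dx\eta-v_2+\eps v_1\dx\zeta=f_6\qquad\mbox{at }z=0.
\end{equation}
Its energy is
$$
E=\av{v_1^2+\mu v_2^2+W\theta^2}+\int_\X a\eta^2.
$$
In case (A) we set $G=W=0$ and disregard the two equations that involve $\theta$.

\begin{proposition}\label{linest}
Solutions of \eqref{lin}--\eqref{linbc} satisfy
$$
\frac12\frac{dE}{dt}\leq\eps CE+\big\langle f_1v_1+\delta f_2v_2+(q+\eps Gv_1)f_3+W\theta f_4-\eps Gv_2f_5\big\rangle+\int_\X a\eta f_6.
$$
\end{proposition}
\begin{proof}
Multiply the equations on $v_1$ and $v_2$ by $v_1$ and $v_2$, integrate the pressure term by parts and use \eqref{linbc}:
\begin{align*}
\frac12\frac d{dt}\Big(\av{v_1^2+\mu v_2^2}+\int_\X a\eta^2\Big)={}&-\eps\av{\omega v_1v_2}+\frac12\int_\X\big(\dt a+\eps\dx(au)\big)\eta^2\\
&+\av{f_1v_1+\delta f_2v_2+qf_3}+\int_\X a\eta f_6.
\end{align*}
The second term is at most $\eps CE$ by Lemma \ref{press}. The first one is singular, since $E$ only controls $\delta v_2$. In case (A) it is at most $\eps M E$, and we are done.

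In case (B), the relation $W\sz\omega=G$ gives
$$
\frac12\frac d{dt}\av{W\theta^2}=\frac12\av{(DW)\theta^2}+\av{W\theta f_4}-\eps\av{Gv_2\theta}.
$$
In the last term we substitute $\theta=\sz v_1-\mu\sx v_2+f_5$, integrate by parts, and use $\sz v_2=f_3-\sx v_1$. No boundary term appears, because $G=0$ at the surface and $v_2=0$ at the bottom. We find
$$
\av{Gv_2\theta}=-\av{\omega v_1v_2}-\frac12\av{(\sx G)(v_1^2-\mu v_2^2)}-\av{Gv_1f_3}+\av{Gv_2f_5}.
$$
The terms $\av{\omega v_1v_2}$ cancel when the two identities are added. The result follows from Lemma \ref{weight}.
\end{proof}

\subsection{Quasilinearization}

\begin{proposition}\label{top}
The energy $E$ of $(\eta,v_1,v_2,q,\theta)=(\dx^N\zeta,u_{(N)},w_{(N)},p_{(N)},\omega_{(N)})$ satisfies $dE/dt\leq\eps C$.
\end{proposition}
\begin{proof}
We apply \eqref{calc}--\eqref{calcD} to the equations and use $\sz u=\omega+\mu\sx w$. Since $\dx^N\sigma$ equals $\eps\eta$ at the surface and $0$ at the bottom, we obtain \eqref{lin}--\eqref{linbc} with
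\begin{equation}\label{sources}
\begin{aligned}
f_1&=-\eps v_1\sx u-\eps\mu v_2\sx w-\cR(u)-\cC_x(p),\\
f_2&=-\eps\delta(v_1\sx w+v_2\sz w)-\delta\cR(w)-\delta^{-1}\cC_z(p),\\
f_3&=-\cC_x(u)-\cC_z(w),\\
f_4&=-\eps v_1\sx\omega-\cR(\omega),\\
f_5&=\cC_z(u)-\mu\cC_x(w),\\
f_6&=\eps\big(\eta\,\sz w-\eps\eta\,\dx\zeta\,\sz u-B(u,\dx\zeta)\big)_{\vert z=0}.
\end{aligned}
\end{equation}
By \eqref{B} and Lemma \ref{vel},
$$
\Abs{\cC_i(f)}_2\leq\eps C\Abs{\sz f}_{H^{N-1}},\qquad\Abs{\cR(f)}_2\leq\eps C\Abs{(\sx f,\sz f)}_{H^{N-1}}.
$$
Lemmas \ref{vel} and \ref{press} then show that $f_1$, $f_2$, $f_3$ are $O(\eps)$ in $L^2(\cS)$, and that $E$ and $\Abs q_2$ are bounded. The trace of $u$ is bounded in $H^{N-1}(\X)$, so $\abs{f_6}_2\leq\eps C$. This settles case (A).

In case (B), the functions $g=\sx\omega$ and $g=\sz\omega$ satisfy $\Abs g_{H^{N-2}}+\Abs{\abs z^{1/2}\dx^{N-1}g}_2\leq C$. The second estimate of \eqref{B} therefore gives $\Abs{W^{1/2}f_4}_2\leq\eps C$.

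It remains to bound $\av{Gv_2f_5}$. We have
$$
f_5=-h^{-1}B(h,\omega)-\delta\big(h^{-1}B(h,\delta\sx w)+\delta\cC_x(w)\big).
$$
The second part is $O(\delta)$ in $L^2$, and $\delta v_2$ is bounded in $L^2$. For the first part we use the definition of $v_2$ and integrate by parts:
$$
\int_\cS Gv_2B(h,\omega)=-\int_\cS\dx^{N-1}w\;\dx\big(GB(h,\omega)\big)-\int_\cS GB(h,\omega)\,\dx^N\sigma\,\sz w.
$$
Here $B(h,\omega)$ is bounded in $L^2$. Its $x$-derivative is a combination of the terms $\dx^jh\,\dx^{N+1-j}\omega$, $1\leq j\leq N$. These are bounded in $L^2$ for $j\geq2$, and also for $j=1$ after multiplication by $G=O(\abs z)$. Hence $\abs{\av{Gv_2f_5}}\leq C$, and Proposition \ref{linest} applies.
\end{proof}

\subsection{Main result}

We rely on the following result of Wang, Zhang, Zhao and Zheng \cite{WZZZ}, which is a weak form of their existence theorem and break-down criterion. \emph{For fixed $\eps$ and $\mu$, admissible data with $\inf h>0$ and $\inf a>0$ generate a unique smooth solution. It can be continued as long as $\cN$, $1/\inf h$ and $1/\inf a$ stay bounded.} This is stated in \cite{WZZZ} for $\X=\R$. When $\X=\T$ we use the periodic version of this standard local theory, which we do not reprove. By ``the solution'' we always mean this one.

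\begin{thm}\label{main}
Let $N\geq5$ and $M,h_{\min},a_0,c_0>0$. There exist $T,M'>0$, depending only on these numbers, with the following property. Let $\eps,\mu\in(0,1]$, and consider admissible data such that
$$
\cN(0)\leq M,\qquad h^0\geq h_{\min},\qquad a^0\geq a_0.
$$
Assume that one of the following holds:
\begin{itemize}
\item[(A)] $\Abs{\omega^0}_\infty\leq M\sqrt\mu$;
\item[(B)] $\cK(0)\leq M$, and $\omega^0$ does not vanish and satisfies \eqref{R}.
\end{itemize}
Then the solution of \eqref{Euler}--\eqref{BC} exists on $[0,T/\eps]$. On this interval $\cN\leq M'$, $h\geq h_{\min}/2$ and $a\geq a_0/2$. In case {\rm(B)}, moreover, $\cK\leq M'$ and \eqref{R} holds with $c_0/2$.
\end{thm}
\begin{remark}\label{RT}
By Lemma \ref{press}, the condition $a^0\geq1/2$ is automatic when $\eps\sqrt\mu$ is small in terms of $M$ and $h_{\min}$.
\end{remark}
\begin{proof}
With $E$ as in Proposition \ref{top}, let
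$$
\cE=\av{u^2+\mu w^2}+\abs\zeta_2^2+E+\sum_{\abs\gamma\leq N-1}\av{\abs{\partial^\gamma\omega}^2}+\sum_{\abs\gamma=N,\ \partial^\gamma\neq\dx^N}\av{\abs z\abs{\partial^\gamma\omega}^2},
$$
where the last sum is omitted in case (A). The value $\cE(0)$ is bounded in terms of the given constants. Consider the largest time interval on which the solution exists, $\cE\leq\cE(0)+1$, $h\geq h_{\min}/2$, $a\geq a_0/2$ and, in case (B), \eqref{R} holds with $c_0/2$. Recall that $\omega$ is transported, so that (A), or the nonvanishing of $\omega$, persists.

On this interval $\cE$ controls $\abs\zeta_{H^N}$, and then $\cN$ by Lemma \ref{vel}. In case (B) it also controls $\cK$, since $W\approx\abs z$ and $\dx^N\omega=\theta+\dx^N\sigma\,\sz\omega$. This defines $M'$. Propositions \ref{vort} and \ref{top} and Lemmas \ref{vel} and \ref{press} now give
$$
\frac{d\cE}{dt}\leq\eps C,\qquad\abs{\dt h}+\abs{\dt a}\leq\eps C,
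$$
and $\abs{D\nabla\log\abs\omega}\leq\eps C$ in case (B). If $T$ is small in terms of the given constants, none of the constraints can therefore be saturated before the time $T/\eps$. The continuation criterion completes the proof.
\end{proof}

\section{Justification of the Benney equations}\label{sect4}

We take $\eps=1$. The Benney equations are
\begin{equation}\label{Ben}
Du+\dx\zeta=0,\qquad\dt\zeta+\dx\int_{-1}^0hu=0,
\end{equation}
with $w$ given by \eqref{w}. Their vorticity $\omega=\sz u$ is transported, and $\cN$, $\cK$ are defined as before with $\mu=0$. A solution is called \emph{regular} on $[0,T]$ if $\cN$ and $1/\inf h$ are bounded there.

\begin{thm}\label{Benney}
{\bf i.} Let $(\zeta^0,u^0)$ be such that $\cN+\cK<\infty$ and $\inf h^0>0$, and assume that $\dz u^0/h^0$ does not vanish and satisfies \eqref{R}. Then \eqref{Ben} has a unique regular solution with these data on some interval $[0,T]$, and $\cK$ is bounded on it.\\
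{\bf ii.} Let $(\tilde\zeta,\tilde u)$ be a regular solution of \eqref{Ben}, and let $(\zeta,u,w)$ be a solution given by case {\rm(B)} of Theorem \ref{main}. On their common interval of existence in $[0,T]$,
$$
\abs{\zeta-\tilde\zeta}_2+\Abs{u-\tilde u}_2\leq C\big(\mu+\abs{\zeta^0-\tilde\zeta^0}_{H^1}+\Abs{u^0-\tilde u^0}_{H^1}\big).
$$
The constant depends only on the constants of Theorem \ref{main} and on the bounds for $(\tilde\zeta,\tilde u)$.
\end{thm}
\begin{proof}
We prove the second point first. Tildes refer to the solution of \eqref{Ben}.

\smallbreak\noindent
{\bf Step 1.} An approximate solution. By \eqref{Ben} and \eqref{w}, $\tilde w$ is bounded in $H^{N-1}$ and $\dt\tilde w$ in $H^{N-2}$. Set
$$
\tilde p=\tilde\zeta+\mu\int_z^0\tilde h\tilde D\tilde w,\qquad\tilde\omega=\dz^{\tilde\sigma}\tilde u-\mu\dx^{\tilde\sigma}\tilde w.
$$
Then the boundary conditions and the last two equations of \eqref{ES} hold exactly, while $\tilde D\tilde u+\dx^{\tilde\sigma}\tilde p$ and $\tilde D\tilde\omega$ are $O(\mu)$ in $L^2$. Both $\dz\tilde p$ and, by Lemma \ref{press}, $\dz p$ are $O(\mu)$ in $H^{N-2}$.

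\smallbreak\noindent
{\bf Step 2.} The equations for the difference. Write
$$
\Delta f=f-\tilde f,\qquad\Delta(\partial_if)=\partial_i^\sigma f-\partial_i^{\tilde\sigma}\tilde f,\qquad\dot f=\Delta f-(\Delta\sigma)\sz f.
$$
One checks that $\Delta(\partial_if)=\partial_i^\sigma(\Delta f)-\partial_i^\sigma(\Delta\sigma)\,\dz^{\tilde\sigma}\tilde f$. It follows that \eqref{calc} and \eqref{calcD} hold with $\dot f$ in place of $f_{(N)}$, if we now set
$$
B(f,g)=-\Delta f\,\Delta g,\qquad\cC_i(f)=\partial_i^\sigma(\Delta\sigma)\,\Delta(\dz f).
$$
Therefore $(\eta,v_1,v_2,q,\theta)=(\Delta\zeta,\dot u,\dot w,\dot p,\dot\omega)$ solves \eqref{lin}--\eqref{linbc}. The sources are given by \eqref{sources}, up to terms of size $O(\mu)$ in $L^2$ that are added to $f_1$ and $f_4$.

\smallbreak\noindent
{\bf Step 3.} The error estimate. Let $E$ be the corresponding energy, and let $X_s=\abs\eta_{H^s}+\Abs{\Delta u}_{H^s}$. Then $X_0\lesssim\sqrt E$ and $X_N\lesssim1$. Since $N\geq5$, interpolation gives
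$$
X_2X_3\lesssim X_0^{2-5/N}\lesssim\sqrt E.
$$
By \eqref{w}, the functions $\partial_i^\sigma(\Delta\sigma)$, $\Delta u$, $\Delta w$ and $v_2$ are $O(X_3)$ in $L^\infty$. For $f=u,w,\omega$ and $i=x,z$, the function $\Delta(\partial_if)$ is $O(X_2+\mu)$ in $L^2$. So all the terms $\cC_i(f)$ and $\cR(f)$ with $f=u,w,\omega$, as well as $B(u,\dx\zeta)_{\vert z=0}$, are $O(\sqrt E+\mu)$ in $L^2$. By Step 1, the same is true of $q$, $\cC_x(p)$ and $\delta^{-1}\cC_z(p)=\delta^{-1}h^{-1}\eta\,\Delta(\dz p)$. Thus $f_1,\dots,f_4$ and $f_6$ are $O(\sqrt E+\mu)$ in $L^2$. Finally, $\cC_z(u)=h^{-1}\eta\,\Delta(\dz u)$, so that
$$
\abs{\av{Gv_2f_5}}\lesssim\Abs{v_2}_\infty\abs\eta_2X_1+\Abs{\delta v_2}_2\Abs{\cC_x(w)}_2\lesssim E+\mu^2.
$$
Proposition \ref{linest} gives $dE/dt\lesssim E+\mu^2$. Since $\sqrt{E(0)}\lesssim X_1(0)+\mu$, the second point follows from Gronwall's lemma.

\smallbreak\noindent
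{\bf Step 4.} Existence and uniqueness. As $h^0$ does not depend on $z$, condition \eqref{R} amounts to linear differential inequalities on $\dz u^0$. Likewise, the bound on $\cK$ amounts to $\abs z^{1/2}\nabla^N\dz u^0\in L^2$. Both properties are preserved, with uniform constants, if we compose $u^0$ with a slight contraction of $[-1,0]$ towards its midpoint and then convolve, at a smaller scale, with a nonnegative kernel. Mollifying $\zeta^0$ as well, we get smooth $(\zeta_n,u_n)\to(\zeta^0,u^0)$ in $H^N$ that satisfy the assumptions uniformly in $n$.

Let $\sigma$, $h$, $P$ be associated with $\zeta_n$, and let $\psi=\int_{-1}^zhu_n$. Let $\chi$ solve $\nabla^\mu\cdot P\nabla^\mu\chi=-\mu h(\sx)^2\psi$ and vanish on both boundaries. The velocity $(\sz,-\sx)(\psi+\chi)$ is admissible, and its vorticity is exactly $\sz u_n$. For fixed $n$, \eqref{ell} shows that $\nabla^\mu\chi=O(\mu)$ in every Sobolev norm. If $\mu=\mu_n$ tends to zero fast enough, these data therefore converge to $(\zeta^0,u^0)$ in $H^N$ and satisfy the assumptions of Theorem \ref{main} (B) uniformly, by Remark \ref{RT}.

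The corresponding solutions $(\zeta,u)$ are bounded in $H^N$ on a fixed interval, and their time derivatives are bounded in $H^{N-1}$. A subsequence converges locally in $C([0,T];H^{N-1})$. Since $p-\zeta=O(\mu_n)$, the limit is a regular solution of \eqref{Ben}, and $\cK$ is bounded by lower semicontinuity. By the second point, any regular solution with the same data is the limit of this sequence, which gives uniqueness.
\end{proof}

\section{Sharpness of the assumptions}\label{sect5}

\subsection{Statement of the results}

In this section $\X=\T$ and $\eps=1$. For every profile $U\in C^\infty([-1,0])$, the shear flow $(\zeta,u,w)=(0,U(z),0)$ is a steady solution.

\begin{thm}\label{iff}
Let $N\geq5$, let $K$ be an integer with $N+1\leq K\leq2N-1$, and let $U\in C^\infty([-1,0])$. The following are equivalent.
\begin{enumerate}
\item[(a)] $U'U''<0$ on $[-1,0]$.
\item[(b)] There exist $r,T,C_0,\mu_0>0$ such that, for all $\mu\leq\mu_0$ and all admissible data with
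$$
\abs{\zeta^0}_{H^K}+\Abs{(u^0-U,\sqrt\mu\,w^0)}_{H^K}\leq r,
$$
the solution exists on $[0,T]$ and satisfies $\abs\zeta_{H^N}+\Abs u_{H^N}\leq C_0$ there.
\end{enumerate}
\end{thm}

Thus, when (a) fails, the bounds cannot be restored by giving up $N-1$ derivatives. We do not address larger losses.

\begin{thm}\label{threshold}
Let $\alpha(\mu)>0$ satisfy $\alpha(\mu)/\sqrt\mu\to\infty$ as $\mu\to0$. There are $\mu_n\to0$ and admissible data such that
$$
\zeta_n^0=0,\qquad\cN(0)+\cK(0)=O(1),\qquad\Abs{\omega^0_n}_{H^{N-1}}=O(\alpha(\mu_n)),
$$
and such that there is no $T>0$ for which the solutions exist on $[0,T]$ with $\abs{\zeta_n}_{H^N}+\Abs{u_n}_{H^N}$ bounded uniformly in $n$.
\end{thm}

\subsection{Unstable profiles}

We call $U$ \emph{unstable} if there are $k>0$ and $c$ with $\Im c>0$ such that the problem
\begin{equation}\label{Ray}
(mF')'=k^2mF,\qquad F(-1)=0,\qquad m(0)F'(0)=F(0),\qquad m=(U-c)^2,
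\end{equation}
has a nonzero solution. This is Rayleigh's equation for $\phi=(U-c)F$, with the free surface condition.

\begin{proposition}\label{dense}
A smooth profile that does not satisfy {\rm(a)} is a limit in $C^\infty$ of unstable profiles.
\end{proposition}
\begin{proof}
{\bf Step 1.} Reductions. After a small perturbation, $U'U''>0$ at some point. After another one, $U$ is moreover a polynomial with $U''(-1)\neq0$, its critical points in $[-1,0]$ are interior and nondegenerate, and its values at these points and at the endpoints are pairwise distinct. Changing $(U,c,F)$ into $(-U,-\bar c,\bar F)$ if needed, we assume that $U'(0)>0$.

For small $\kappa>0$, let $\Gamma$ be the path $z=y+i\kappa y(1+y)U'(y)$, $y\in[-1,0]$. On it
$$
\Im U(z)=\kappa y(1+y)U'(y)^2\big(1+O(\kappa^2)\big)\leq0.
$$
The same holds for all smaller $\kappa$, so for $\Im c>0$ we may solve \eqref{Ray} along $\Gamma$. On $\Gamma$, the function $U$ is real only at the endpoints and at the critical points.

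Let $\lambda=k^2$, let $F$ be a nonzero solution along $\Gamma$ with $F(-1)=0$, and set
$$
H(c,\lambda)=\frac{m(0)F'(0)}{F(0)}-1.
$$
We shall find $\lambda_*>0$, a small $\tau>0$, and an arc of values of $c$ whose interior lies in $\{\Im c>0\}$, with the following properties:
\begin{itemize}
\item $H$ is continuous on the product of the arc with $[\lambda_*-\tau,\lambda_*+\tau]$;
\item $\pm\Re H(c,\lambda_*\pm\tau)>0$ on the arc;
\item $\Im H>0$ at one end of the arc and $\Im H<0$ at the other, for all $\abs{\lambda-\lambda_*}\leq\tau$.
\end{itemize}
The Poincar\'e--Miranda theorem then provides a zero of $H$ with $\Im c>0$.

\smallbreak\noindent
{\bf Step 2.} Monotone profiles (compare \cite{LZ}). Assume that $U'>0$. If $U''(-1)>0$, let $z_*=-1$. Otherwise let $z_*\in(-1,0)$ be a point where $U''$ changes sign. Set $c_*=U(z_*)$. The function $\phi=(U-c)F$ solves
$$
\phi''=\Big(\lambda+\frac{U''}{U-c}\Big)\phi,
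$$
and we normalize it by $\phi(-1)=0$, $\phi'(-1)=1$. Then
$$
H=(U(0)-c)^2\frac{\phi'(0)}{\phi(0)}-U'(0)(U(0)-c)-1.
$$
For $c$ near $c_*$ with $\Im c\geq0$, one has $\abs{U-c}\gtrsim\abs{z+1}$ on $\Gamma$. The Volterra equation for $\phi/(z+1)$ thus has a bounded kernel, and $\phi(0)$, $\phi'(0)$ are continuous in $(c,\lambda)$.

At $c=c_*$, the potential $U''/(U-c_*)$ is real on $[-1,0]$. It is either smooth or has a simple pole at $-1$. Consider the quadratic form
$$
\int_{-1}^0\Big(f'^2+\frac{U''f^2}{U-c_*}\Big)-\frac{1+U'(0)(U(0)-c_*)}{(U(0)-c_*)^2}f(0)^2
$$
on $\{f\in H^1,\ f(-1)=0\}$. It equals $-1$ at $f=(U-c_*)\mathbf 1_{z>z_*}$, so it has a negative eigenvalue $-\lambda_*$. At $(c_*,\lambda_*)$ we then have $\phi(0)\neq0$, $H=0$ and
$$
\partial_\lambda H=\frac{(U(0)-c_*)^2}{\phi(0)^2}\int_{-1}^0\phi^2>0.
$$
The first two properties therefore hold on any arc close enough to $c_*$.

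Now let $c=U(z_c)$ with $z_c\in(-1,0)$. Then $\phi$ is real on $[-1,z_c]$. Also $\phi(z_c)\neq0$, for otherwise $F$ would be regular at $z_c$ and $\int_{-1}^{z_c}m(F'^2+\lambda F^2)$ would vanish. The singular part of $\phi$ at $z_c$ is $\phi(z_c)\frac{U''}{U'}(z_c)\,\phi_1\log(z-z_c)$, where $\phi_1=z-z_c+\cdots$ is the analytic solution. Since $\Gamma$ passes below $z_c$, we obtain Tollmien's relation
$$
\Im(\bar\phi\phi')(0)=\pi\phi(z_c)^2\,U''(z_c)/U'(z_c).
$$
Hence $\Im H$ has the sign of $U''(z_c)$. If $z_*>-1$, we take the half circle joining $c_*-r$ to $c_*+r$, with $r$ small.

If $z_*=-1$, we take the quarter circle from $c_*+r$, where $\Im H>0$, to $c_*+ir$. At the latter point
$$
(H+1)\abs{F(0)}^2=\int_{-1}^0m\big(\abs{F'}^2+\lambda\abs F^2\big)\qquad\mbox{and}\qquad\Im m=-2r(U-c_*),
$$
so that $\Im H<0$.

\smallbreak\noindent
{\bf Step 3.} Nonmonotone profiles. Let $z_*$ be the largest critical point, so that $U''(z_*)=2\nu>0$, and let $c_*=U(z_*)$. We write $c=c_*+\gamma$, with $\Im\gamma\geq0$ and $r=\abs\gamma$ small, and use the subscript $0$ for $\gamma=0$. The path $\Gamma$ crosses $z_*$ in a direction $e^{-i\vartheta}$ with $\vartheta>0$ small. Therefore
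$$
\abs{U(z)-c}\approx r+\abs{z-z_*}^2\qquad\mbox{on }\Gamma.
$$
All the estimates below are locally uniform in $\lambda$. Let $A$ be the solution along $\Gamma$ of
$$
A(z)=1+\lambda\int_{z_*}^z\int_{z_*}^y\frac{m(y')}{m(y)}A(y')\,dy'dy,
$$
so that $(mA')'=\lambda mA$. The kernel is bounded, and it differs from its value at $\gamma=0$ by $O\big(r/(r+\abs{y-z_*}^2)\big)$. By Gronwall's lemma,
$$
\abs{A-A_0}_{L^\infty(\Gamma)}+\abs{A'-A_0'}_{L^1(\Gamma)}\lesssim r\log(1/r).
$$
The function $A_0$ is analytic at $z_*$, and it is positive on the segment $[z_*,0]$. Let $J=m(0)A'(0)/A(0)-1$. Integrating $(mA'A_0-m_0A_0'A)'=(m-m_0)(A'A_0'+\lambda AA_0)$ from $z_*$ to $0$, we get
\begin{gather*}
J=J_0(\lambda)+\gamma J_1(\lambda)+O(r^2\log(1/r)),\\
J_1=-\frac2{A_0(0)^2}\int_{z_*}^0(U-c_*)(A_0'^2+\lambda A_0^2)<0.
\end{gather*}
Moreover $J_0+1$ is the minimum of $\int_{z_*}^0m_0(f'^2+\lambda f^2)$ under the constraint $f(0)=1$. So $J_0$ increases strictly from $-1$ to $+\infty$ and has a unique zero $\lambda_*>0$.

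The value $A_0(-1)$ is an entire function of $\lambda$, equal to $1$ at $\lambda=0$. Multiplying $U$ by a constant close to $1$ leaves $A_0$ unchanged and moves $\lambda_*$. We may therefore assume that $A_0(-1)\neq0$ for $\lambda$ near $\lambda_*$.

We normalize $F$ by $m(AF'-A'F)=1$. Then $F$ and $F'$ are bounded from $-1$ up to a fixed small distance from $z_*$. Near $z_*$ we have $(F/A)'=1/(mA^2)$. By the change of variables $z=z_*+\sqrt r\,s$ and dominated convergence, the increment of $F/A$ across this neighborhood is
$$
(1+o(1))\int_{e^{-i\vartheta}\R}\frac{dz}{(\nu z^2-\gamma)^2}=(1+o(1))\frac\pi{2\sqrt\nu}(-\gamma)^{-3/2},\qquad\arg(-\gamma)\in[-\pi,0].
$$
Beyond this neighborhood the equation is regular again, so $F(0)/A(0)$ has the same asymptotics. The normalization of $F$ gives $H=J+1/(A(0)F(0))$, whence
$$
H=J_0(\lambda)+\gamma J_1(\lambda)+\frac{2\sqrt\nu}{\pi A_0(0)^2}(-\gamma)^{3/2}+o(r^{3/2}).
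$$
At $\gamma=r$ we have $(-\gamma)^{3/2}=ir^{3/2}$, so $\Im H>0$. At $\gamma=ir$ we have $\Im H\sim rJ_1<0$. The quarter circle joining these points has the three required properties when $r$ is small.
\end{proof}

\subsection{From unstable modes to the failure of the bounds}

\begin{proposition}\label{nonlin}
Let $\alpha\in(0,1]$, and let $F$ solve \eqref{Ray} for the profile $V=\alpha U$ and the speed $\alpha c$, with $\Im c>0$. For a large integer $n$, let $\mu=k^2/n^2$ and $Y=(\dz,-\dx)(e^{-inx}F)$. Take the data
$$
\zeta^0=0,\qquad(u^0,w^0)=(V,0)+\rho\Re Y,\qquad0<\rho\leq n^{-N}.
$$
If the solution exists on $[0,T]$ with $\abs\zeta_{H^N}+\Abs u_{H^N}\leq C_0$, then
\begin{equation}\label{rho}
\rho\leq C\Big(\alpha^{-1}n^{-2N}+n^{-N}(1+n\alpha T)e^{-n\alpha T\Im c}\Big).
\end{equation}
The constant is independent of $n$ and $\rho$. It is also independent of $\alpha$, as long as $c$ stays in a compact subset of $\{\Im c>0\}$ and $\abs{F'(-1)}\approx1$.
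\end{proposition}
\begin{proof}
By uniqueness the solution has period $2\pi/n$, and $\zeta$ has mean zero. Poincar\'e's inequality and \eqref{w} give
\begin{equation}\label{small}
\abs\zeta_\infty\lesssim n^{-N},\qquad\abs{\dx\zeta}_\infty+\abs{\dt\zeta}_2+\Abs w_2\lesssim n^{1-N}.
\end{equation}
We now work in the physical domain $\Omega_t$. Extend $U$ smoothly to $z>0$, extend $F$ by the differential equation, and set $v=u-V(z)$. Then $(v,w)$ is divergence free and
$$
Dv+V'w+\dx p=0,\qquad(w-v\dx\zeta)_{\vert z=\zeta}=\dt\zeta+V(\zeta)\dx\zeta.
$$
The quantity $\mathsf e^2=\int_{\Omega_t}(v^2+\mu w^2)+\abs\zeta_2^2$ therefore satisfies $\mathsf e\,\mathsf e'=-\int_{\Omega_t}V'vw$. By \eqref{small},
$$
\mathsf e(t)\lesssim n^{-N}(1+n\alpha t).
$$

Let $\beta=-(V(0)-\alpha c)F'(0)$ and $\hat\zeta=\int_\T\zeta e^{-inx}$, and define
$$
I(t)=\int_{\Omega_t}(vY_1+\mu wY_2)+\beta\hat\zeta.
$$
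Then $\abs I\lesssim\mathsf e$ and $I(0)=\pi\rho\int_{-1}^0(\abs{F'}^2+k^2\abs F^2)$. To compute $I'$, we use three facts. First, $DY=-inVY+(v\dx+w\dz)Y$, and the second part contributes $O(n\mathsf e^2)$. Second, $Y$ is divergence free and tangent to the bottom, so
$$
\int_{\Omega_t}\nabla p\cdot Y=\int_\T e^{-inx}F(\zeta)\dx\zeta=inF(0)\hat\zeta+O(n^{1-2N}).
$$
Third, the equation $\dt\zeta=-\dx\int_{-1}^\zeta(V+v)$ gives
$$
\hat\zeta'=-in\int_{\Omega_t}ve^{-inx}-inV(0)\hat\zeta+O(n^{1-2N}).
$$
Set $Q=(V-\alpha c)F'+\beta$. By \eqref{Ray}, $Q'=k^2(V-\alpha c)F-V'F'$. Collecting terms, we find
\begin{align*}
I'+in\alpha cI={}&\int_{\Omega_t}(v,w)\cdot\nabla(e^{-inx}Q)-in\big(F(0)+\beta(V(0)-\alpha c)\big)\hat\zeta\\
&+O(n\mathsf e^2+n^{1-2N}).
\end{align*}
The coefficient of $\hat\zeta$ vanishes by the boundary condition in \eqref{Ray}. The integral equals $\int_\T e^{-inx}Q(\zeta)(\dt\zeta+V(\zeta)\dx\zeta)$, which is $O(n^{1-2N})$ because $Q(0)=0$. Hence
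$$
\abs{I'+in\alpha cI}\lesssim n^{1-2N}(1+n\alpha t)^2.
$$
Multiplying by $e^{in\alpha ct}$ and integrating over $[0,T]$ gives \eqref{rho}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{iff}]
Assume (a), and let $r$ be small. Then $\omega^0$ is close to $U'$ in $H^N$, so \eqref{R} holds and $\cK(0)$ is bounded. Theorem \ref{main} and Remark \ref{RT} give (b).

Assume now that (b) holds and (a) does not. By Proposition \ref{dense}, there is an unstable profile within $r/2$ of $U$ in $H^K$. We apply Proposition \ref{nonlin} to it, with $\alpha=1$ and $\rho=n^{1/2-2N}$. The perturbation $\rho\Re(Y_1,\sqrt\mu\,Y_2)$ is $O(n^{-1/2})$ in $H^K$, so (b) applies for large $n$. But \eqref{rho} is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Replacing $\alpha$ by $\min(\alpha,\mu^{1/4})$, we may assume that $\alpha\to0$. As in \cite{CM}, take $U=\tanh(L(z+\frac12))$ with $L$ large. Let $F$ solve $(mF')'=k^2mF$ with $m=(U-c)^2$, $F(-1)=0$ and $m(-1)F'(-1)=1$. It solves \eqref{Ray} for the profile $\alpha U$ and the speed $\alpha c$ exactly when
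$$
\mathcal D(c,k,\alpha):=F(0)-\alpha^2m(0)F'(0)=0.
$$
The function $\mathcal D$ is holomorphic in $\{\Im c>0\}$ and continuous in $(k,\alpha)$. By the symmetry of $U$,
$$
\mathcal D(i\gamma,0,0)=\int_{-1}^0\frac{U^2-\gamma^2}{(U^2+\gamma^2)^2}.
$$
This is positive at $\gamma=1/2$ when $L$ is large, and negative at $\gamma=2$, so it vanishes in between. By Rouch\'e's theorem we can fix $k>0$ such that, for all small $\alpha$, $\mathcal D(\cdot,k,\alpha)$ has a zero in a fixed compact subset of $\{\Im c>0\}$.

We take the data of Proposition \ref{nonlin} with $\mu_n=k^2/n^2$, $\alpha=\alpha(\mu_n)$ and $\rho=n^{-N}$. They satisfy $\cN+\cK=O(1)$ and $\Abs{\omega^0}_{H^{N-1}}\lesssim\alpha+1/n\lesssim\alpha$. Since $n\alpha\to\infty$, the right-hand side of \eqref{rho} is $o(n^{-N})$ for every $T>0$. The solutions therefore cannot be uniformly bounded on $[0,T]$.
\end{proof}

\begin{remark}
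For two-dimensional surfaces over $\T^2$, no shear flow ${\bf U}(z)\in\R^2$ satisfies the analogue of (b). Indeed, after an arbitrarily small perturbation there is a rational direction ${\bf e}$ such that ${\bf e}\cdot{\bf U}'(0)=0$, so that ${\bf e}\cdot{\bf U}$ violates (a). Flows that depend only on $z$ and on the coordinate along ${\bf e}$ solve \eqref{Euler}, the transverse velocity being passively transported. Propositions \ref{dense} and \ref{nonlin} apply to them, since the length of the period plays no role. The restriction of Theorem \ref{main} (B) to one-dimensional surfaces is in this sense unavoidable.
\end{remark}

\end{document}
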